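\documentclass{scrartcl}
\KOMAoptions{paper=letter}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{On Local Rationalizability\\ and Chains of Feasible Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\citet{BD22} proved that the expansion consistency condition $\gamma^+$ characterizes the choice functions that can be locally rationalized by PIP-transitive relations. We give a short and self-contained proof of this theorem. Within a feasible set, consider for each alternative the inclusion-maximal subsets from which it is chosen. A single application of $\gamma^+$ shows that all these subsets form a chain, and the rationalizing relation can be read off from this chain. The converse holds because the larger of two nested sets contains their union. The argument does not pass through Tyson's characterization of Sen's~$\gamma$.
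\end{abstract}

\noindent\textbf{Keywords}: Choice functions, Local rationalizability, Expansion consistency, Interval orders

\section{Introduction}
\label{sec:intro}

A basic question of choice theory is when the choices made from different feasible sets can be explained by preference maximization. \citet{Sen71} showed that one preference relation explains all of them exactly when they obey a contraction condition, $\alpha$, and an expansion condition, $\gamma$. Many rules for collective choice, such as the top cycle and the uncovered set, obey only the second. They can still be explained by maximization if every feasible set has its own relation and weak preferences persist as the feasible set grows. This is called \emph{local rationalizability}.

\citet{Tys08} proved that local rationalizability is equivalent to $\gamma$, and he also identified the conditions that correspond to quasi-transitive and to transitive relations \citep[see also][]{Aiz85,Dug19}. Between these two classes lie the PIP-transitive relations of \citet{Sch76}, also known as interval orders \citep{Fis70}. The main theorem of \citet[Thm.~1]{BD22} matches them with the condition $\gamma^+$: whenever two feasible sets are merged, at least one of them keeps all of its chosen alternatives.\footnote{Statement numbers and comparisons refer to the arXiv version of their paper, which contains the only proof of the theorem that we have seen. The paper has since appeared in a journal, and local rationalizability is also the subject of the thesis of \citet{Don21}. \citet{AU17} study a related model in which the interval orders of all feasible sets derive from one utility function.}

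The proof by \citeauthor{BD22} has four parts.
\begin{itemize}
\item The local revealed preference relations are shown to be complete, acyclic, and increasing in the feasible set (their Lemma~1).
\item Iterating $\gamma$ shows that these relations return the correct choices (their Proposition~1, which is Tyson's theorem).
\item An argument about four alternatives and two feasible sets establishes PIP-transitivity.
\item The converse is obtained by contradiction from a second configuration of four alternatives, with two cases.
\end{itemize}

We replace the first three parts with one observation. Under $\gamma^+$, \emph{the maximal subsets from which the various alternatives are chosen form a chain}. For a single alternative, this says that its maximal subset is unique, which yields a locally rationalizing family. For two alternatives, it says that their lower contour sets are nested, which yields completeness, acyclicity, and PIP-transitivity at once. Nestedness also gives the converse directly.

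Several ingredients come from earlier work. The description of interval orders by nested contour sets is classical \citep{Rig51,Fis70,ABM07}. It is the only auxiliary fact we need, and we include its proof. Taking unions of sets from which an alternative is chosen is the idea behind the theorems of Sen and Tyson, and \citeauthor{BD22} likewise apply $\gamma^+$ to two sets that witness revealed preferences. Our contribution is to take these witnesses to be maximal, so that they are themselves the contour sets and $\gamma^+$ compares them outright.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:local} expresses local rationalizability and PIP-transitivity in terms of contour sets. Section~\ref{sec:results} proves the characterization of $\gamma^+$ and then treats the second theorem of \citeauthor{BD22}, on the $\gamma$-hull, in the same language.

\section{Preliminaries}
\label{sec:prelim}

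Fix a nonempty, possibly infinite, set $U$ of alternatives. Its finite nonempty subsets are the \emph{feasible sets}. A \emph{choice function} $C$ specifies a nonempty set $C(A)\subseteq A$ for every feasible set $A$, and $x$ is \emph{chosen from} $A$ if $x\in C(A)$. We use two consistency conditions, each imposed on all feasible sets $A$ and $B$.
\begin{align*}
(\gamma):\quad & C(A)\cap C(B)\subseteq C(A\cup B) && \text{\citep{Sen71}}\\
(\gamma^+):\quad & C(A)\subseteq C(A\cup B)\ \text{ or }\ C(B)\subseteq C(A\cup B) && \text{\citep{BD22}}
\end{align*}

Consider a relation $R$ on a feasible set $A$, with strict part $P$ and symmetric part $I$. It is \emph{complete} if $x\mathrel{R}y$ or $y\mathrel{R}x$ for all $x,y\in A$, so complete relations are reflexive. It is \emph{acyclic} if $P$ has no cycle. It is \emph{PIP-transitive} if, for all $x,y,z,w\in A$, repetitions allowed,
\[
x\mathrel{P}y\mathrel{I}z\mathrel{P}w \quad\text{implies}\quad x\mathrel{P}w. \tag{PIP-transitivity}
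\]
We write $\max_R A$ for the set of those $x\in A$ for which no $y\in A$ satisfies $y\mathrel{P}x$.

The \emph{(lower) contour set} of $x\in A$ is $R(x)=\{y\in A\colon x\mathrel{R}y\}$. If $R$ is complete, then $y\mathrel{P}x$ means $y\notin R(x)$, and therefore
\begin{equation}\label{eq:max}
x\in\max_R A \quad\text{iff}\quad R(x)=A.
\end{equation}
A collection of sets is a \emph{chain} if, of any two of its members, one contains the other.

\section{Local Rationalizability and Contour Sets}
\label{sec:local}

The following notion is due to \citet{Tys08}. We use the name and formulation of \citet{BD22}.

\begin{definition}[Local rationalizability]
\label{def:local}
A family $(R^A)_A$, indexed by the feasible sets, \emph{locally rationalizes} $C$ if the following hold for every feasible set $A$.
\begin{enumerate}[label=\textit{(\roman*)}]
\item\label{it:rel} $R^A$ is a complete and acyclic relation on $A$.
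\item\label{it:max} $C(A)=\max_{R^A}A$.
\item\label{it:mon} $R^B\subseteq R^A$ whenever $B\subseteq A$ is feasible.
\end{enumerate}
\end{definition}

In view of \eqref{eq:max}, Condition~\ref{it:max} says that the chosen alternatives are those whose contour set is all of $A$. Condition~\ref{it:mon} says that contour sets grow with the feasible set. The classical lemma below translates Condition~\ref{it:rel} together with PIP-transitivity.

\begin{lemma}
\label{lem:chain}
A reflexive relation $R$ on a feasible set is complete, acyclic, and PIP-transitive if and only if its contour sets form a chain.
\end{lemma}

\begin{proof}
Both sides entail completeness, since $x\in R(x)\subseteq R(y)$ gives $y\mathrel{R}x$. So let $R$ be complete. Then $R(y)\not\subseteq R(w)$ means that $y\mathrel{R}z\mathrel{P}w$ for some $z$, and $R(w)\subseteq R(y)$ means that $x\mathrel{P}y$ implies $x\mathrel{P}w$ for all $x$. Hence the contour sets form a chain if and only if, for all $x,y,z,w$,
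\begin{equation}\label{eq:prp}
x\mathrel{P}y\mathrel{R}z\mathrel{P}w \quad\text{implies}\quad x\mathrel{P}w.
\end{equation}
PIP-transitivity is the case $y\mathrel{I}z$ of \eqref{eq:prp}. With $y=z$, it makes $P$ transitive, which gives both acyclicity and the remaining case $y\mathrel{P}z$.
\end{proof}

\section{Gamma$^+$ and Gamma Hull}
\label{sec:results}

Both theorems in this section are proved by looking at the sets from which a given alternative is chosen. For $\gamma^+$ we take the maximal ones, and for the $\gamma$-hull we take their unions.

\subsection{Gamma$^+$}

\begin{definition}[Territory]
\label{def:territory}
Given a choice function and a feasible set $A$, a \emph{territory} of $x$ in $A$ is a set that is inclusion-maximal among the subsets of $A$ from which $x$ is chosen.
\end{definition}

Since $A$ is finite, every subset of $A$ from which $x$ is chosen extends to a territory of $x$. As $x$ is chosen from $\{x\}$, every $x\in A$ has a territory.

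\begin{theorem}[\citealp{BD22}]
\label{thm:main}
Let $C$ be a choice function. Then $\gamma^+$ holds for $C$ if and only if some family of PIP-transitive relations locally rationalizes $C$.
\end{theorem}

\begin{proof}
Suppose that $\gamma^+$ holds, and fix a feasible set $A$. Let $X$ and $Y$ be territories in $A$ of $x$ and $y$, respectively, where possibly $x=y$. By $\gamma^+$, $x$ or $y$ is chosen from $X\cup Y$. By maximality, $X\cup Y$ equals $X$ or $Y$. Thus \emph{the territories in $A$ form a chain}.

In particular, each $x\in A$ has exactly one territory in $A$. Define $R^A$ by taking this territory as the contour set $R^A(x)$. Since $x\in R^A(x)$, Lemma~\ref{lem:chain} gives \ref{it:rel} and PIP-transitivity. Condition~\ref{it:max} holds because $x$ is chosen from $A$ exactly when its territory is $A$. Condition~\ref{it:mon} holds because, for $x\in B\subseteq A$, the set $R^B(x)$ is a subset of $A$ from which $x$ is chosen, and so extends to $R^A(x)$.

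Conversely, suppose that a family of PIP-transitive relations locally rationalizes $C$. Let $a\in C(A)$ and $b\in C(B)$. By \ref{it:max} and \ref{it:mon},
\[
A=R^A(a)\subseteq R^{A\cup B}(a) \qquad\text{and}\qquad B=R^B(b)\subseteq R^{A\cup B}(b).
\]
By Lemma~\ref{lem:chain}, one of $R^{A\cup B}(a)$ and $R^{A\cup B}(b)$ contains the other, and hence equals $A\cup B$. So $a$ or $b$ is chosen from $A\cup B$. Therefore $C(A)$ and $C(B)$ cannot both have an element outside $C(A\cup B)$, which is $\gamma^+$.
\end{proof}

The proof also identifies the rationalizing family. For any choice function $C$, the \emph{local revealed preference relation} $R^A_C$ \citep[Def.~2]{BD22} is the relation on $A$ with contour sets
\begin{equation}\label{eq:lrp}
R^A_C(x)=\bigcup\,\{B\subseteq A\colon \text{$x$ is chosen from $B$}\}.
\end{equation}
Under $\gamma^+$, the territory of $x$ is one of the sets in this union and contains all the others. Hence $R^A=R^A_C$, and we recover the additional conclusion of the original proof: the local revealed preference relations are PIP-transitive and locally rationalize $C$.

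\paragraph{Example.}
Take $U=\{a,b,c\}$ with the cyclic pairwise choices $C(\{a,b\})=\{a\}$, $C(\{b,c\})=\{b\}$, and $C(\{a,c\})=\{c\}$. The table lists the territories in $U$ for two values of $C(U)$.
\begin{center}
\begin{tabular}{c|ccc}
$C(U)$ & territory of $a$ & territory of $b$ & territory of $c$\\
\hline
$\{a,b\}$ & $U$ & $U$ & $\{a,c\}$\\
$\{a\}$ & $U$ & $\{b,c\}$ & $\{a,c\}$
\end{tabular}
\end{center}
In the first row, $\gamma^+$ holds, and the chain of territories describes the relation whose only strict preference is that of $b$ over $c$. In the second row, $\gamma$ still holds, but the territories $\{b,c\}$ and $\{a,c\}$ are not nested. These two sets violate $\gamma^+$.

\subsection{Gamma Hull}

A choice function $H$ is a \emph{coarsening} of $C$ if $C(A)\subseteq H(A)$ for all feasible sets $A$. The \emph{$\gamma$-hull} of $C$ is the coarsening that satisfies $\gamma$ and is contained, set by set, in every other such coarsening. The next proof restates the argument of \citet[Thm.~2]{BD22} in terms of unions. In this form it needs neither Tyson's theorem nor a separate existence proof.

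\begin{theorem}[\citealp{BD22}]
\label{thm:hull}
Every choice function $C$ has a $\gamma$-hull, namely $A\mapsto\max_{R^A_C}A$.
\end{theorem}

\begin{proof}
Let $H(A)$ consist of those $x\in A$ for which $A$ is a union of sets from each of which $C$ chooses $x$. Then $H$ is a coarsening of $C$. It satisfies $\gamma$, because the union of two such unions is again one. The unions are finite, so every coarsening of $C$ that satisfies $\gamma$ chooses all of $H(A)$ from $A$. Thus $H$ is the $\gamma$-hull. By \eqref{eq:lrp}, $x\in H(A)$ if and only if $R^A_C(x)=A$. Since $C(\{x,y\})\neq\emptyset$ for all $x,y\in A$, the relation $R^A_C$ is complete, and \eqref{eq:max} gives $H(A)=\max_{R^A_C}A$.
\end{proof}

\begin{thebibliography}{11}

\bibitem[Aguilera and \"Ulk\"u(2017)]{AU17}
J.~P. Aguilera and L.~\"Ulk\"u.
On the maximization of menu-dependent interval orders.
\emph{Social Choice and Welfare}, 48:357--366, 2017.

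\bibitem[Aizerman(1985)]{Aiz85}
M.~A. Aizerman.
New problems in the general choice theory: Review of a research trend.
\emph{Social Choice and Welfare}, 2:235--282, 1985.

\bibitem[Aleskerov et~al.(2007)]{ABM07}
F.~Aleskerov, D.~Bouyssou, and B.~Monjardet.
\emph{Utility Maximization, Choice and Preference}.
Springer, 2nd edition, 2007.

\bibitem[Brandt and Dong(2022)]{BD22}
F.~Brandt and C.~Dong.
On locally rationalizable social choice functions.
arXiv:2204.05062, 2022.

\bibitem[Dong(2021)]{Don21}
C.~Dong.
\emph{Local Rationalizability and Choice Consistency}.
Master's thesis, Technische Universit\"at M\"unchen, 2021.

\bibitem[Duggan(2019)]{Dug19}
J.~Duggan.
Weak rationalizability and Arrovian impossibility theorems for responsive social choice.
\emph{Public Choice}, 179:7--40, 2019.

\bibitem[Fishburn(1970)]{Fis70}
P.~C. Fishburn.
Intransitive indifference with unequal indifference intervals.
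\emph{Journal of Mathematical Psychology}, 7:144--149, 1970.

\bibitem[Riguet(1951)]{Rig51}
J.~Riguet.
Les relations de Ferrers.
\emph{Comptes Rendus de l'Acad\'emie des Sciences}, 232:1729--1730, 1951.

\bibitem[Schwartz(1976)]{Sch76}
T.~Schwartz.
Choice functions, ``rationality'' conditions, and variations on the weak axiom of revealed preference.
\emph{Journal of Economic Theory}, 13:414--427, 1976.

\bibitem[Sen(1971)]{Sen71}
A.~K. Sen.
Choice functions and revealed preference.
\emph{Review of Economic Studies}, 38:307--317, 1971.

\bibitem[Tyson(2008)]{Tys08}
C.~J. Tyson.
Cognitive constraints, contraction consistency, and the satisficing criterion.
\emph{Journal of Economic Theory}, 138:51--70, 2008.

\end{thebibliography}

\end{document}
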